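\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}

\title[The ray graph and quasimorphisms: short proofs]{The ray graph and quasimorphisms on a big mapping class group: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\scl}{scl}

\begin{document}

\begin{abstract}
Let $\Gamma$ be the mapping class group of the plane minus a Cantor set. Juliette Bavard proved that the ray graph, on which $\Gamma$ acts, is hyperbolic and of infinite diameter, and that $\Gamma$ carries an infinite dimensional space of non trivial quasimorphisms. We give short and elementary proofs. Hyperbolicity is obtained by surgery on the rays themselves. A count of crossings between straight segments in the plane gives geodesic axes, the linear independence of an explicit sequence of quasimorphisms, and a loxodromic element with vanishing stable commutator length.
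\end{abstract}

\maketitle

\section{Introduction}

\subsection{A big mapping class group and its ray graph}

Let $K\subset\R^2$ be a Cantor set, and let $\Gamma:=\MCG(\R^2-K)$ be the group of isotopy classes of orientation preserving homeomorphisms of its complement. Motivated by group actions on the plane with a bounded orbit, Danny Calegari \cite{Cal} proposed to study $\Gamma$ through the following graph. We write $\Sph^2=\R^2\cup\{\infty\}$.

\begin{definition}[Calegari \cite{Cal}]
A \emph{ray} is a simple arc of $\Sph^2$ going from $\infty$ to a point of $K$, with interior in $\R^2-K$, considered up to isotopy. The \emph{ray graph} $X_r$ has a vertex for each ray, and an edge between two rays when they have representatives with disjoint interiors. Its distance is denoted by $d$.
\end{definition}

The five theorems of this introduction are due to Juliette Bavard \cite{Bav}. Our purpose is to give simpler proofs.

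\begin{theo*}[\ref{diameter}]
The graph $X_r$ has infinite diameter.
\end{theo*}

\begin{theo*}[\ref{hyperbolic}]
The graph $X_r$ is connected and Gromov-hyperbolic.
\end{theo*}

\begin{theo*}[\ref{axis}]
Some element of $\Gamma$ translates a bi-infinite geodesic of $X_r$ by one unit.
\end{theo*}

\subsection{Quasimorphisms}

A function $q:\Gamma\to\R$ is a \emph{quasimorphism} if its \emph{defect} $\sup_{g,h}|q(gh)-q(g)-q(h)|$ is finite. It is \emph{trivial} if it is the sum of a morphism and a bounded function. The space $\tilde Q(\Gamma)$ of quasimorphisms modulo the trivial ones embeds in the bounded cohomology $H^2_b(\Gamma;\R)$.

\begin{theo*}[\ref{dimension}]
The space $\tilde Q(\Gamma)$ is infinite dimensional.
\end{theo*}

\subsection{Commutators}

For $g\in[\Gamma,\Gamma]$, let $cl(g)$ be the least number of commutators with product $g$, and let $\scl(g):=\lim cl(g^k)/k$. Calegari showed that $\scl$ vanishes on elements with a bounded orbit in $X_r$. The converse fails.

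\begin{theo*}[\ref{scl}]
Some $g\in\Gamma$ is loxodromic on $X_r$ and satisfies $\scl(g)=0$.
\end{theo*}

\subsection{Ideas of the proofs and earlier work}

\subsubsection{Diameter and axes}
We enclose $K$ in three disks. Until it meets one of them, a ray is an arc in a sphere with four punctures, so it has a rational slope. If two slopes differ by more than $2n$, the rays cross at least $n$ times in a prescribed direction (Lemma~\ref{crossing}). We combine this with the fact that $t\mapsto m-1/t$ sends $\{|t|\geq1\}$ onto $[m-1,m+1]$. This replaces the coding of rays and the computations on pictures in \cite{Bav}.

Counting crossings of one sign, and bounding distances with nested sets of rays that begin alike, are ideas of Bavard. Projecting to a subsurface of finite type by means of initial arcs is due to Aramayona, Fossas \& Parlier \cite{AFP}. Unlike Bavard's, our loxodromic elements preserve such a subsurface.

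\subsubsection{Hyperbolicity}
The proofs in \cite{Bav} and \cite{AFP} go through a graph of loops. They show that it is hyperbolic, using the unicorn paths of Hensel, Przytycki \& Webb \cite{HPW}, and rays are then compared to loops by a quasi-isometry. Bavard introduces loops because the unicorn triangles made of rays are not $1$-slim. We observe that they are $2$-slim, by the Jordan curve theorem (Lemma~\ref{slim}), so that no second graph is needed. We conclude by the argument of Masur \& Schleimer \cite{MS} and Bowditch \cite{Bow}, which is short enough to be included.

\subsubsection{Quasimorphisms}
Bavard applies a theorem of Bestvina \& Fujiwara \cite{BF} to two independent axes, after proving that no element of $\Gamma$ aligns a long segment of one with the other. Later proofs use the Gromov boundary of the loop graph (Bavard \& Walker \cite{BW2}), or WWPD elements (Rasmussen \cite{Ras}; Horbez, Qing \& Rafi \cite{HQR}). Abbott, Miller \& Patel \cite{AMP} use signed intersections on other surfaces.

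We need no criterion of this kind. Let $d_n(a,b)$ be the number of jumps required to go from $a$ to $b$, when each jump has length at most $2$ and fewer than $n$ positive crossings. The difference $d_n(a,b)-d_n(b,a)$ gives a quasimorphism $q_n$. This is the mechanism of Fujiwara \cite{Fuj}, in the form used by Calegari \& Fujiwara \cite[Theorem 3.13]{CF} for hyperbolic groups. With our choice of jumps, Lemma~\ref{crossing} computes the $q_n$ exactly on a sequence of elements, and the resulting matrix is triangular.

\medskip

Besides basic plane topology, we take two standard facts for granted: the existence of geodesic representatives, and the classification of simple arcs in the sphere with four punctures. Both are stated in Section~\ref{section-axes}.

\section{Slopes of rays: infinite diameter and geodesic axes}\label{section-axes}

We attach a slope to each ray and use it to bound numbers of crossings from below. The same bound will serve in Section~\ref{section-qm}.

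\subsection{Preliminaries}

Give $\R^2-K$ a complete hyperbolic metric with a cusp at $\infty$, by gluing pairs of pants along geodesics of length $1$. Each lift of a ray to $\mathbb H^2$ has two distinct ideal endpoints, which do not move under isotopy, and the geodesic between them projects to a representative of the ray (see \cite[Section 2.3]{BW1}). Two distinct geodesic rays are transverse and do not meet near the cusp. Their crossings can therefore accumulate only at a common endpoint in $K$.

\begin{definition}[after Bavard \cite{Bav}]
Orient rays from $\infty$ to $K$. We denote by $I(a,b)\in\{0,1,\dots,+\infty\}$ the least number of points where $b$ crosses $a$ from left to right, over all topologically transverse representatives of $a$ and $b$.
\end{definition}

The function $I$ is $\Gamma$-invariant, and $I(a,b)=I(b,a)=0$ when $d(a,b)\leq1$.

\begin{lemma}\label{geodesics}
Let $a$ and $b$ be distinct geodesic rays.
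\begin{enumerate}
\item The geodesic $b$ crosses $a$ from left to right exactly $I(a,b)$ times.
\item If an initial subarc of $a$ and an initial subarc of $b$ end at the same crossing and form a Jordan curve, then both sides of this curve meet $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a lift of $a$. The crossings in question correspond to the lifts of $b$ which start on its left and end on its right. This is a condition on ideal endpoints, so each of these pairwise disjoint lifts still produces a crossing from left to right when the representatives are changed.

(2) A side missing $K$ would lift to $\mathbb H^2$. It would give two distinct geodesics which meet and share an ideal endpoint.
\end{proof}

\subsection{The slope of a ray}

Let $P$ be the quotient of $\R^2$ by the maps $x\mapsto\pm x+2z$, $z\in\Z^2$. It is an oriented sphere with four \emph{corners}, the images of $\Z^2$. We call $\infty$ the image of the origin. The group $\SL_2(\Z)$ acts on $P$ and fixes $\infty$.

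The directions at a corner form the circle $\R\mathrm P^1$. Take a closed round disk $D$ bounded by $\R\mathrm P^1$, and in its interior a Cantor set invariant under the half-turn of $D$. Replace each corner other than $\infty$ by a copy of $D$, attached along the circle of directions. We get a sphere containing a Cantor set and a point $\infty$ outside it. All such triples are homeomorphic, so we take this one as $(\Sph^2,K,\infty)$. We choose the pants above so that the three circles $\partial D$ are geodesics.

The matrices
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}$$
act on the complement of the three open disks. The first acts as an involution, and induces the half-turn on $\R\mathrm P^1$; extend it by the half-turn of $D$. Extend the second by an isotopy to the identity across a collar of $\partial D$ missing $K$, and by the identity on the rest of $D$. This defines $\rho,\tau\in\Gamma$ respectively, with $\rho^2=1$.

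The \emph{head} of a ray $a$ is the part of its geodesic representative between $\infty$ and its first point in one of the three disks. Collapsing the disks, we see it as a simple arc of $P$ from $\infty$ to another corner. Every such arc is homotopic, through arcs whose interiors avoid the corners, to the image of a segment $[0,(r,s)]$, where $(r,s)\in\Z^2$ is primitive and unique up to sign. (This is the classification of simple closed curves in \cite[Section 2.2.5]{FM}, applied to the curve surrounding the arc.) The \emph{slope} of $a$ is
$$\sigma(a):=r/s\in\Q\cup\{1/0\}.$$
The group $\SL_2(\Z)$ acts on slopes by fractional linear maps.

A \emph{straight ray} of direction $\pm(r,s)$ follows the image of $[0,(r,s)]$ up to a disk, and then stays inside that disk. Its slope is $r/s$. Indeed, a lift to $\mathbb H^2$ crosses only one lift of the three circles. The geodesic with the same endpoints crosses that one and no other, so its head is homotopic to the segment.

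The maps $\rho$ and $\tau$ send straight rays to straight rays, and act on their directions by $S$ and $T$. Straight rays of directions $(1,0)$ and $(k,1)$ are disjoint for every $k\in\Z$.

\begin{lemma}\label{crossing}
Let $a,b$ be rays, $A\in\SL_2(\Z)$ and $n\geq1$ an integer. If $t=A\sigma(a)$ and $t'=A\sigma(b)$ lie in $\Q$ and $t'-t>2n$, then $I(a,b)\geq n$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\subset P$ be the images under $A$ of the heads of $a,b$. By Lemma~\ref{geodesics}(1), it suffices to find $n$ points where $\beta$ crosses $\alpha$ from left to right.

Write $t=r/s$ and $t'=r'/s'$ in lowest terms, with $s,s'\geq1$. Lift $\alpha$ to an arc $\tilde\alpha$ of $\R^2$ from $(0,0)$ to $(r,s)$. For $1\leq j\leq n$, lift $\beta$ to an arc $\beta_j$ from $(-2j,0)$ to $(r'-2j,s')$. Straighten these arcs to segments. At height $0$, the segment of $\beta_j$ is to the left of that of $\tilde\alpha$. At height $1$ it is to the right, since $t'-2j>t$. So the two segments cross once, from left to right, and their four endpoints are distinct.

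While the arcs are straightened, their endpoints are fixed and their interiors avoid $\Z^2$, so their algebraic intersection number does not change. Hence $\beta_j$ crosses $\tilde\alpha$ from left to right at some point. The $\beta_j$ have disjoint interiors and $\tilde\alpha$ projects injectively, so these $n$ points have distinct images in $P$.
\end{proof}

\subsection{Geodesic axes}

Fix a straight ray $o$ of slope $0$. For $m\in\Z$, set
$$h_m:=\tau^m\rho\in\Gamma,\qquad M_m:=T^mS:\ t\longmapsto m-1/t.$$
The ray $h_mo$ is straight of slope $1/0$, so it is adjacent to $o$.

\begin{prop}\label{pingpong}
Let $n\geq1$ and $g=h_{m_1}\cdots h_{m_k}$, where $|m_j|\geq2n+2$ for all $j$. For every sequence of rays $o=y_0,y_1,\dots,y_l=go$ with $l<k$, there is $j\in\{1,\dots,l\}$ such that
$$I(y_{j-1},y_j)\geq n\ \text{ if } m_j>0,\qquad I(y_j,y_{j-1})\geq n\ \text{ if } m_j<0.$$
\end{prop}

\begin{proof}
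Let $J$ be the set of slopes outside the interval $(-1,1)$, including $1/0$. Then $M_mJ$ is the set of slopes in $[m-1,m+1]$, which lies in $J$ when $|m|\geq2$. Put $A_j=M_{m_1}\cdots M_{m_j}$, with $A_0$ the identity. The sets $A_jJ$ decrease with $j$, and
$$\sigma(y_0)=0\notin A_0J,\qquad \sigma(y_l)=A_k(0)=A_{k-1}(1/0)\in A_{k-1}J\subset A_lJ.$$
Let $j\geq1$ be the first index with $\sigma(y_j)\in A_jJ$. The matrix $A_{j-1}^{-1}$ sends $\sigma(y_{j-1})$ into $(-1,1)$, and $\sigma(y_j)$ into $[m_j-1,m_j+1]$. Apply Lemma~\ref{crossing}.
\end{proof}

\begin{theo}\label{diameter}
If $|m_j|\geq4$ for all $j$, then $d(o,h_{m_1}\cdots h_{m_k}o)=k$. In particular, $X_r$ has infinite diameter.
\end{theo}

\begin{proof}
The rays $h_{m_1}\cdots h_{m_j}o$, $0\leq j\leq k$, form a path of length $k$. Proposition~\ref{pingpong} with $n=1$ excludes a shorter one.
\end{proof}

Taking all the $m_j$ equal, we get:

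\begin{theo}\label{axis}
For $m\geq4$, the sequence $(h_m^ko)_{k\in\Z}$ is a geodesic of $X_r$, which $h_m$ translates by one unit. \qed
\end{theo}

\section{Hyperbolicity of the ray graph}

For points $p,p'$ of a geodesic ray $a$, we write $a[p,p']$ for the subarc between them, and $a[p,K]$ for the subarc from $p$ to the endpoint of $a$ in $K$. The closed $R$-neighborhood in $X_r$ is denoted by $N_R$.

\subsection{Unicorn rays}

\begin{definition}
Let $a,b$ be geodesic rays. The set $U(a,b)$ consists of $a$, $b$, and those arcs $a[\infty,p]\cup b[p,K]$, with $p$ a crossing of $a$ and $b$, which are simple. We view it as a set of vertices of $X_r$, and put $L(a,b):=U(a,b)\cup U(b,a)$.
\end{definition}

If $d(a,b)\leq1$, then $L(a,b)=\{a,b\}$ by Lemma~\ref{geodesics}(1). Note also that two rays which meet only along an initial subarc, a terminal subarc, or both, can be pushed off each other, and so are at distance at most $1$.

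\begin{lemma}\label{connected}
The set $L(a,b)$ contains a finite sequence joining $a$ and $b$ whose consecutive terms are at distance at most $2$.
\end{lemma}

\begin{proof}
Assume $a\neq b$ and set $p_0=\infty$. As long as possible, let $p_{i+1}$ be the first crossing after $p_i$, along $a$, which lies on $b[p_i,K]$. By induction, the arcs $u_i=a[\infty,p_i]\cup b[p_i,K]$ are simple, and $u_0=b$. Since $u_i$ and $u_{i+1}$ meet only along $a[\infty,p_i]$ and $b[p_{i+1},K]$, we have $d(u_i,u_{i+1})\leq1$. If the process stops at $p_i$, then $d(u_i,a)\leq1$ for the same reason.

If it never stops, the arcs $b[p_i,K]$ shrink to a common endpoint of $a$ and $b$. Choose a ray which meets the compact arc $a$ only at $\infty$. It is disjoint from $u_i$ for large $i$, and then $d(u_i,a)\leq2$.
\end{proof}

\begin{lemma}\label{slim}
For all rays $a,b,c$, we have $L(a,b)\subset N_2\big(L(a,c)\cup L(c,b)\big)$.
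\end{lemma}

\begin{proof}
We may assume that $a,b,c$ are distinct. By symmetry, it suffices to treat a simple arc $u=a[\infty,p]\cup b[p,K]$. If the interiors of $c$ and $u$ are disjoint, then $d(u,c)\leq1$. Otherwise, let $p'$ be the first point of $c$ after $\infty$ which lies on $u$.

If $p'\in b[p,K]$, then $c[\infty,p']\cup b[p',K]$ belongs to $U(c,b)$ and is at distance at most $1$ from $u$.

If $p'\in a[\infty,p]$, consider the Jordan curve $\lambda=a[\infty,p']\cup c[\infty,p']$. Let $p''$ be the last point of $c$ which lies on $a[\infty,p']$, and set
$$v=a[\infty,p'']\cup c[p'',K]\in U(a,c).$$
We have $u\cap\lambda=a[\infty,p']$ and $v\cap\lambda=a[\infty,p'']$. So each of $u$ and $v$ can be pushed into one of the two disks bounded by $\lambda$. If they are in different disks, they are disjoint. If they are in the same disk, the other one meets $K$ by Lemma~\ref{geodesics}(2), and thus contains a ray disjoint from both. In either case $d(u,v)\leq2$.
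\end{proof}

\subsection{Slim triangles}

The rest of this section is the standard argument of \cite{MS,Bow}; compare \cite[Proposition 4.2]{HPW}. We run it for slightly more than geodesics, which spares us the Morse lemma in Section~\ref{section-qm}. Call a sequence of rays $x_0,\dots,x_k$ \emph{taut} if
$$|i-j|\leq d(x_i,x_j)\leq2|i-j|\quad\text{for all } i,j.$$

\begin{lemma}\label{taut}
If $x_0,\dots,x_k$ is taut, then $L(x_0,x_k)\subset N_{21}(\{x_0,\dots,x_k\})$.
\end{lemma}

\begin{proof}
For $i<l$, complete $x_i,\dots,x_l$ to a path of length at most $2(l-i)$. Bisect this path repeatedly, applying Lemma~\ref{slim} each time. We find that
\begin{equation}\label{log}
d(w,\{x_i,\dots,x_l\})\leq3+2\lceil\log_2(l-i)\rceil\quad\text{for all } w\in L(x_i,x_l).
\end{equation}
Let $R$ be the maximum of the left hand side over all $i\leq l$ and $w\in L(x_i,x_l)$. We show that $R\leq21$. We may assume that $R>0$ and, after shortening the sequence, that the maximum is attained by some $w\in L(x_0,x_k)$. Choose $j$ with $d(w,x_j)=R$, and set
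$$i=\max(0,\,j-2R-5),\qquad l=\min(k,\,j+2R+5).$$
By two applications of Lemma~\ref{slim}, $w$ is within $4$ of $L(x_0,x_i)\cup L(x_i,x_l)\cup L(x_l,x_k)$.

Suppose that $i>0$ and that $w$ is within $4$ of $L(x_0,x_i)$. Then $w$ is within $R+4$ of some $x_{i'}$ with $i'\leq i$, so $d(x_{i'},x_j)\leq2R+4<j-i'$. This contradicts tautness. If $i=0$, then $L(x_0,x_i)=\{x_i\}\subset L(x_i,x_l)$. The same holds at the other end, so $w$ is within $4$ of $L(x_i,x_l)$. Now \eqref{log} gives $R\leq7+2\lceil\log_2(4R+10)\rceil$, which forces $R\leq21$.
\end{proof}

\begin{theo}\label{hyperbolic}
The graph $X_r$ is connected and Gromov-hyperbolic.
\end{theo}

\begin{proof}
It is connected by Lemma~\ref{connected}. Consider a geodesic triangle on three vertices $x,y,z$, and a vertex $v$ of the side $[x,y]$. By Lemma~\ref{connected}, some $w\in L(x,y)$ satisfies $|d(x,w)-d(x,v)|\leq1$. Geodesics are taut, so $w$ is within $21$ of a vertex $v'$ of $[x,y]$. Then $d(v,v')=|d(x,v)-d(x,v')|\leq22$, and $d(v,w)\leq43$. By Lemmas~\ref{slim} and~\ref{taut}, $w$ is within $23$ of $[x,z]\cup[z,y]$. Hence $v$ is within $66$ of these two sides.
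\end{proof}

\section{Explicit non trivial quasimorphisms}\label{section-qm}

We define a sequence of asymmetric distances on $X_r$, deduce a quasimorphism from each of them, and evaluate these quasimorphisms on the powers of the $h_m$.

\subsection{Asymmetric distances}

\begin{definition}
Let $n\geq1$. An ordered pair of rays $(a,b)$ is an \emph{$n$-jump} if $d(a,b)\leq2$ and $I(a,b)<n$. Let $d_n(a,b)$ be the least number of successive $n$-jumps leading from $a$ to $b$. For $g\in\Gamma$, set
$$q_n(g):=d_n(o,go)-d_n(go,o).$$
\end{definition}

The function $d_n$ is $\Gamma$-invariant and satisfies the triangle inequality. An edge is an $n$-jump in both directions, so $d_n\leq d\leq2d_n$. In particular, a shortest sequence of $n$-jumps is taut.

\begin{prop}\label{qm}
Each $q_n$ is a quasimorphism, of defect at most $150$.
\end{prop}

\begin{proof}
Let $x,y,z$ be rays. In the sequence from $x$ to $y$ given by Lemma~\ref{connected}, let $w$ be the last term within $2$ of $L(x,z)$. Either $w=y$, or the next term is within $2$ of $L(z,y)$ by Lemma~\ref{slim}. Thus $w$ is within $4$ of each of $L(x,y)$, $L(y,z)$ and $L(x,z)$.

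Let $a,b$ be two of $x,y,z$, in either order. By Lemma~\ref{taut}, a shortest sequence of $n$-jumps from $a$ to $b$ has a term within $25$ of $w$. Hence
$$0\leq d_n(a,w)+d_n(w,b)-d_n(a,b)\leq50.$$
Put $\varphi(a,b)=d_n(a,b)-d_n(b,a)$. Subtracting the inequalities for $(a,b)$ and $(b,a)$ shows that $\varphi(a,b)$ is within $50$ of $\varphi(a,w)-\varphi(b,w)$. Therefore
$$|\varphi(x,y)+\varphi(y,z)-\varphi(x,z)|\leq150.$$
For $(x,y,z)=(o,go,gho)$, the left hand side is $|q_n(g)+q_n(h)-q_n(gh)|$.
\end{proof}

\subsection{Dimension of $\tilde Q(\Gamma)$}

\begin{lemma}\label{values}
Let $m\geq5$ be odd and $k\geq1$. Then
$$q_n(h_m^{2k})=\begin{cases}k&\text{if } m\geq2n+3,\\ 0&\text{if } m\leq2n-1.\end{cases}$$
\end{lemma}

\begin{proof}
Put $x_j=h_m^jo$. Since $d(x_0,x_{2k})=2k$, both $d_n(x_0,x_{2k})$ and $d_n(x_{2k},x_0)$ lie between $k$ and $2k$.

The straight rays $x_0$ and $x_2$ have directions $(0,1)$ and $(m,1)$. As $m$ is odd, they end in different disks. Their crossings are therefore those of the segment from $(0,0)$ to $(0,1)$ with the segments from $(-2j,0)$ to $(m-2j,1)$, $j\in\Z$. There is one for each $j$ with $0<2j<m$, and all go from left to right. By invariance,
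$$I(x_j,x_{j+2})\leq\frac{m-1}{2}\quad\text{and}\quad I(x_{j+2},x_j)=0\quad\text{for all } j.$$
So $(x_{j+2},x_j)$ is always an $n$-jump, and $d_n(x_{2k},x_0)=k$. If $m\leq2n-1$, then $(x_j,x_{j+2})$ is also an $n$-jump, and $d_n(x_0,x_{2k})=k$. If $m\geq2n+3$, Proposition~\ref{pingpong} gives $d_n(x_0,x_{2k})=2k$.
\end{proof}

\begin{theo}\label{dimension}
The classes of $q_1,q_3,q_5,\dots$ are linearly independent in $\tilde Q(\Gamma)$. In particular, $\tilde Q(\Gamma)$ and $H^2_b(\Gamma;\R)$ are infinite dimensional.
\end{theo}

\begin{proof}
Suppose that a finite sum $q=\sum_{i\geq1}c_i\,q_{2i-1}$ is at bounded distance from a morphism $f:\Gamma\to\R$. We have $f(\rho)=0$ because $\rho^2=1$. The rays $\tau^ko$ are straight of direction $(k,1)$, so they are all adjacent to $\rho o$. Hence $q$ is bounded on the powers of $\tau$, and $f(\tau)=0$. It follows that $f(h_m)=0$, so $q$ is bounded on the powers of each $h_m$. But Lemma~\ref{values} gives
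$$q(h_{4j+1}^{2k})=k\,(c_1+\dots+c_j)\quad\text{for all } j,k\geq1.$$
All these partial sums must vanish, and so do all the $c_i$.
\end{proof}

\section{A loxodromic element with vanishing scl}

As in \cite{Bav}, we use an element which is conjugated to its inverse by an involution.

\begin{theo}\label{scl}
The element $g=h_4h_{-4}$ is loxodromic on $X_r$, and $\scl(g)=0$.
\end{theo}

\begin{proof}
By Theorem~\ref{diameter}, $d(o,g^ko)=2k$ for all $k\geq0$. So the images of the path $(o,h_4o,go)$ under the powers of $g$ form a geodesic, which $g$ translates. Since $\rho^2=1$, the element $g=\tau^4\rho\tau^{-4}\rho$ is a commutator and satisfies $\rho g\rho^{-1}=g^{-1}$. Hence $g^{2k}=g^k\rho g^{-k}\rho^{-1}$ is a single commutator for every $k$.
\end{proof}

\end{document}
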